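\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathcal F}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Toric origami manifolds via dual skeleta]{Cohomology of toric origami manifolds via dual skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 53D20; Secondary 55N91}
\keywords{toric origami manifold, dual skeleton, Lefschetz number, equivariant cohomology, face ring}

\begin{abstract}
Ayzenberg, Masuda, Park and Zeng computed the Betti numbers, the equivariant cohomology and most of the cohomology ring of an orientable toric origami manifold whose orbit space has acyclic proper faces. We give a short proof of these results over the integers. Cellular approximation, applied to a skeleton of the orbit space and to the dual skeleton, shows that the homology is generated by face submanifolds outside three degrees. One Lefschetz number then gives the Betti numbers. The proof uses neither induction on the folds nor the theory of Buchsbaum rings. We also correct one of the ranks in dimension four, where it depends on the genus of the orbit space.
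\end{abstract}

\maketitle

\section{Introduction}

By Delzant's theorem \cite{De}, a symplectic toric manifold is determined by its moment polytope, and its cohomology can be read off from that polytope. Cannas da Silva, Guillemin and Pires \cite{CGP} extended the classification to toric origami manifolds, on which the $2$-form may fold along a hypersurface. The orbit space $Q=M/T$ of such a manifold $M^{2n}$ is glued from several Delzant polytopes according to a graph $G$.

When $G$ is a tree, the cohomology of $M$ is a quotient of the face ring $\Z[Q]$, as in the symplectic case \cite{HP1,MP}. For graphs with cycles, Holm and Pires \cite{HP2} found the Betti numbers in dimension four. Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} treated all $n\ge2$, assuming that $M$ is orientable and the proper faces of $Q$ are acyclic. Put $b=b_1(G)$. They proved that $H^*(M)$ is torsion free, that its odd part consists of $\Z^b$ in degrees $1$ and $2n-1$, and that
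\[
b_{2i}(M)=h_i-(-1)^i\binom ni b\qquad(1\le i\le n-1),
\]
where $(h_i)$ is the $h$-vector of $Q$. They also showed that $H_T^*(M)\cong\Z[Q]\oplus\tilde H^*(Q)$, and that this ring modulo the ideal generated by $H^2(BT)$ agrees with $H^*(M)$ outside degrees $2$, $4$ and $2n-1$. These are Theorems 3.6 and 4.1 and Propositions 5.2 and 7.1 of \cite{AMPZ}.

Their argument cuts $M$ along one fold at a time and compares Mayer--Vietoris sequences until the known case of a tree is reached. The statement about the ring also needs Schenzel's formula, as extended by Novik and Swartz \cite{Sch,NS}. A second approach, which covers more general orbit spaces, is due to Ayzenberg \cite{Ay1,Ay2,Ay3}. It analyses the spectral sequence of the orbit type filtration by means of sheaves on Buchsbaum posets.

Here we prove the four results directly, without assuming the case of a tree. The key observation is that, for $1\le k\le n-2$, the manifold $M$ is covered by two open sets which can be deformed into unions of face submanifolds of dimensions $2k$ and $2(n-k-1)$. By Poincar\'e duality, every class of degree $2k$ or $2k+1$ is then carried by the face submanifolds of dimension $2k$. Covering a complex by neighbourhoods of a skeleton and of the dual skeleton is a classical device of Lusternik--Schnirelmann theory (see \cite{CLOT}). The point is that it can be done compatibly with the faces of $Q$.

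One value in \cite[Proposition 7.1]{AMPZ} has to be changed. The kernel in degree $4$ is stated there to have rank $\binom n2b$. We prove this for $n\ge3$. For $n=2$ the rank is $b-2g$, where $g$ is the genus of the surface $Q$, and we give an example with $g=1$.

Section~\ref{sec:prelim} collects the facts about orbit spaces that we use. Section~\ref{sec:hom} contains the covering argument, and Section~\ref{sec:betti} derives the Betti numbers from it. Neither uses equivariant cohomology or a spectral sequence. We compute $H_T^*(M)$ in Section~\ref{sec:equiv} and compare it with $H^*(M)$ in Sections~\ref{sec:ring} and~\ref{sec:four}. Section~\ref{sec:nonacyclic} records what the covering argument gives when some faces are not acyclic.

\section{Origami templates and orbit spaces}\label{sec:prelim}

We begin with background from \cite{CGP}, \cite{HP1} and \cite[Section 1]{HP2}. Coefficients are integers unless we say otherwise.

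An origami form on a $2n$-manifold is a closed $2$-form $\omega$ such that $\omega^n$ vanishes transversally along a hypersurface, on which the kernel of $\omega$ is the vertical line field of a principal circle bundle. A \emph{toric origami manifold} is a compact connected manifold $M$ with such a form and an effective Hamiltonian action of $T=(S^1)^n$. These manifolds are classified by \emph{origami templates}. A template is a connected graph $G$ with a Delzant polytope in $\R^n$ at each vertex. Each edge carries a common facet of the polytopes at its ends, called a \emph{fold facet}, near which the two polytopes coincide. Edges at the same vertex carry disjoint facets.

The manifold $M$ is orientable exactly when $G$ is bipartite, and we always assume this. The action is then \emph{locally standard}, that is, locally isomorphic to the coordinatewise action on $\mathbb C^n$ up to an automorphism of $T$. The orbit space $Q$ is the manifold with corners obtained by gluing the polytopes along the fold facets. It is homotopy equivalent to $G$. We write $q\colon M\to Q$ for the projection and put $b=b_1(G)$.

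The \emph{faces} of $Q$ are $Q$ itself and the components of intersections of its facets. Fold facets are not faces of $Q$. A $j$-dimensional face $F$ is glued in the same way from $j$-dimensional faces of the polytopes, along disjoint facets and according to a connected graph $G_F\simeq F$. Two consequences will be used.
\begin{itemize}
\item[(F1)] $F$ is obtained from $\partial F$ by attaching a $(j-1)$-cell for each edge of $G_F$ and then a $j$-cell for each vertex of $G_F$.
\item[(F2)] If $F$ is acyclic, then $F$ is a ball. Indeed, $G_F$ is a tree, and two PL balls glued along a ball in their boundaries form a ball.
\end{itemize}

Let $F^\circ=F\setminus\partial F$, and let $T_F$ be the stabilizer of the points over $F^\circ$. It is a subtorus of dimension $\codim F$, and it grows as $F$ shrinks. The \emph{face submanifold} $M_F=q^{-1}(F)$ is closed and connected of dimension $2\dim F$. It is orientable, because its normal bundle is a sum of complex line bundles. Since $H^2(Q)=0$, the standard model of a locally standard action (\cite[Lemma 4.5]{MP}, \cite{Yo}) gives an equivariant homeomorphism over $Q$
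\begin{equation}\label{eq:model}
M\cong(Q\times T)/\!\sim,\qquad (x,t)\sim(x,t')\ \text{ if $x\in F^\circ$ and $t^{-1}t'\in T_F$}.
\end{equation}

Except in Sections~\ref{sec:equiv} and~\ref{sec:nonacyclic}, \emph{$M$ is an orientable toric origami manifold with $n\ge2$, and all proper faces of $Q$ are acyclic}. Fold facets of one polytope are disjoint, so $\partial Q\neq\emptyset$. By (F2), a minimal proper face is a point. Hence $M$ has a fixed point.

Let $Q^{(j)}$ be the union of the faces of dimension at most $j$, and put $M^{(j)}=q^{-1}(Q^{(j)})$. By \eqref{eq:model}, $M^{(j)}$ arises from $M^{(j-1)}$ by attaching $F\times T/T_F$ along $\partial F\times T/T_F$ for each $j$-dimensional face $F$. Thus
\begin{equation}\label{eq:rel}
H_*(M^{(j)},M^{(j-1)})\cong\bigoplus_{\dim F=j}H_*(F,\partial F)\otimes H_*(T/T_F).
\end{equation}
It follows by induction that $M^{(j)}$ has no homology or cohomology above degree $2j$, and that $H_{2j}(M^{(j)})$ is generated by the classes $[M_F]$ with $\dim F=j$.

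\begin{lemma}\label{lem:conn}
If $j\le n-2$, then the pair $(F,F\cap Q^{(j)})$ is $j$-connected for every face $F$, including $F=Q$.
\end{lemma}

\begin{proof}
Build $F$ from $F\cap Q^{(j)}$ by adding the missing faces in order of increasing dimension. By (F2), a proper face adds one cell, of dimension greater than $j$. By (F1), the face $Q$ adds cells of dimensions $n-1$ and $n$, which also exceed $j$.
\end{proof}

\section{Homology of toric origami manifolds}\label{sec:hom}

Let $X\subset Q$. Call a homotopy $f_s\colon X\to Q$ \emph{face-preserving} if $f_s(X\cap F)\subset F$ for all $s$ and all faces $F$. Such a homotopy can only enlarge stabilizers. By \eqref{eq:model}, it therefore lifts to the homotopy
\[
q^{-1}(X)\to M,\qquad [x,t]\mapsto[f_s(x),t].
\]

\begin{lemma}\label{lem:cover}
Let $1\le k\le n-2$. Then $M$ is the union of two open sets $U$ and $V$ whose inclusions into $M$ are homotopic to maps into $M^{(k)}$ and $M^{(n-k-1)}$, respectively.
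\end{lemma}

\begin{proof}
Triangulate $Q$ so that all faces are subcomplexes, and pass to the barycentric subdivision. Let $A$ be the subcomplex spanned by the barycentres of the simplices of dimension at most $k$, and let $B$ be the subcomplex spanned by the other barycentres. Then $A$ and $B$ are disjoint, $\dim A=k$ and $\dim B=n-k-1$. Put
\[
U=q^{-1}(Q\setminus B),\qquad V=q^{-1}(Q\setminus A).
\]
Every simplex of the subdivision is the join of its parts in $A$ and in $B$. Sliding along the join segments deforms $Q\setminus B$ onto $A$ and $Q\setminus A$ onto $B$. These deformations keep each point in its simplex, so they are face-preserving.

Both $A$ and $B$ have dimension at most $n-2$. It remains to show that a subcomplex $X$ of dimension $j\le n-2$ can be moved into $Q^{(j)}$ by a face-preserving homotopy. We construct the homotopy one simplex $\sigma$ at a time, in order of increasing dimension. Let $F$ be the smallest face containing $\sigma$. The homotopy already defined on $\partial\sigma$ takes place in $F$ and ends in $F\cap Q^{(j)}$. Since $\dim\sigma\le j$, Lemma~\ref{lem:conn} extends it over $\sigma$ with the same two properties. Lifting all these homotopies to $M$ proves the lemma.
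\end{proof}

\begin{proposition}\label{prop:key}
Let $1\le k\le n-2$. Then $H_{2k+1}(M)=0$, and $H_{2k}(M)$ is generated by the classes $[M_F]$ with $\dim F=k$.
\end{proposition}

\begin{proof}
Let $d$ be $2k$ or $2k+1$. Write a given class in $H_d(M)$ as $\alpha\frown[M]$ with $\alpha\in H^{2n-d}(M)$. As $2n-d>2(n-k-1)$, the class $\alpha$ vanishes on $M^{(n-k-1)}$, and hence on $V$. So it lifts to some $\tilde\alpha\in H^{2n-d}(M,V)$. By excision, the image of $[M]$ in $H_{2n}(M,V)$ comes from some $z\in H_{2n}(U,U\cap V)$. Then $\alpha\frown[M]$ is the image of $\tilde\alpha|_U\frown z\in H_d(U)$.

Since $U$ deforms into $M^{(k)}$, the map $H_d(M^{(k)})\to H_d(M)$ is onto. Its source is zero for $d=2k+1$, and is generated by the $[M_F]$ for $d=2k$.
\end{proof}

\begin{lemma}\label{lem:H1}
The map $q_*\colon H_1(M)\to H_1(Q)\cong\Z^b$ is an isomorphism.
\end{lemma}

\begin{proof}
The open set $Q^\circ\times T$ is the complement in $M$ of finitely many submanifolds of codimension two. So $H_1(Q^\circ)\oplus H_1(T)\to H_1(M)$ is onto. The second summand maps to zero, because an orbit can be slid to a fixed point. Hence $H_1(Q^\circ)\to H_1(M)$ is onto, and its composite with $q_*$ is an isomorphism.
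\end{proof}

\begin{theorem}\label{thm:odd}
Let $M$ be an orientable toric origami manifold of dimension $2n\ge4$ whose orbit space has acyclic proper faces. Then $H^*(M)$ is torsion free,
\[
H^1(M)\cong H^{2n-1}(M)\cong\Z^b,\qquad H^{2i+1}(M)=0\quad(1\le i\le n-2),
\]
and for $2\le i\le n$ the group $H^{2i}(M)$ is generated by the Poincar\'e duals of face submanifolds.
\end{theorem}

\begin{proof}
Everything but the first assertion follows from Proposition~\ref{prop:key}, Lemma~\ref{lem:H1} and Poincar\'e duality; for $i=n$ use a fixed point. In particular, homology and cohomology are free in odd degrees. The torsion subgroup of $H^{2i}(M)$ is isomorphic to that of $H_{2i-1}(M)$, so it vanishes too.
\end{proof}

\section{Betti numbers and face numbers}\label{sec:betti}

The $h$-vector of $Q$, or of the simplicial poset dual to it, is given by
\[
h_Q(t)=\sum_{i=0}^nh_it^i=\sum_Ft^{\codim F}(1-t)^{\dim F},
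\]
where $F$ runs over all faces, including $Q$. To compare it with the Betti numbers we use the power map of the torus. This is the topological form of the Frobenius map, a familiar tool for toric varieties (see, e.g., \cite{To}).

\begin{theorem}\label{thm:betti}
Under the assumptions of Theorem~\ref{thm:odd},
\[
\sum_{i=0}^nb_{2i}(M)\,t^i=h_Q(t)+b\,\bigl(1+t^n-(1-t)^n\bigr).
\]
\end{theorem}

\begin{proof}
For an integer $m\ge1$ define $\phi\colon M\to M$ by $\phi[x,t]=[x,t^m]$. We compute its Lefschetz number $L(\phi)$ in two ways, with rational coefficients.

The map $\phi$ preserves each $M^{(j)}$, and $L(\phi)$ is the sum of its Lefschetz numbers on the groups \eqref{eq:rel}. The $m$th power map of a $j$-dimensional torus has Lefschetz number $(1-m)^j$. By (F2), $\chi(F,\partial F)=(-1)^{\dim F}$ for a proper face. By (F1), $\chi(Q,\partial Q)=(-1)^n(1-b)$. Therefore
\begin{equation}\label{eq:L1}
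L(\phi)=\sum_F(m-1)^{\dim F}-b(m-1)^n=m^nh_Q(1/m)-b(m-1)^n.
\end{equation}

On the other hand, $\phi$ has degree $m^{\dim F}$ on $M_F$. By Proposition~\ref{prop:key}, it acts on $H_{2k}(M)$ as $m^k$ whenever $k\ne n-1$. It acts trivially on $H_1(M)$ by Lemma~\ref{lem:H1}. The identity $\phi_*(\phi^*\alpha\frown[M])=m^n\alpha\frown[M]$ shows that if $\phi$ acts on $H_d(M)$ as a scalar $c\neq0$, then it acts on $H_{2n-d}(M)$ as $m^n/c$. So it acts as $m^n$ on $H_{2n-1}(M)$ and, if $n\ge3$, as $m^{n-1}$ on $H_{2n-2}(M)$. For $n\ge 3$ we obtain
\begin{equation}\label{eq:L2}
L(\phi)=\sum_{k=0}^nb_{2k}(M)\,m^k-b(1+m^n).
\end{equation}
The right sides of \eqref{eq:L1} and \eqref{eq:L2} thus agree as polynomials in $m$. Put $m=1/t$, multiply by $t^n$, and use $b_{2k}=b_{2n-2k}$ to get the theorem.

For $n=2$, formula \eqref{eq:L2} still holds at $m=1$. It gives $b_2(M)=f-2+2b$, where $f$ is the number of vertices of $Q$. The boundary of $Q$ also has $f$ edges, so $h_Q(t)=1+(f-2)t+t^2$, and the theorem follows again.
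\end{proof}

The recursion in \cite[Theorem 3.6]{AMPZ} is now a consequence of the closed formula. The face count below is that of \cite[Section 4]{AMPZ}.

\begin{corollary}
Delete from $G$ an edge lying on a cycle, and let $M'$ be the manifold of the resulting template. Let $Y$ be the symplectic toric manifold of the fold facet $\Phi$ on that edge. Then $b_1(M')=b_1(M)-1$ and
\[
b_{2i}(M')=b_{2i}(M)+b_{2i}(Y)+b_{2i-2}(Y)\qquad(1\le i\le n-1).
\]
\end{corollary}

\begin{proof}
The orbit space $Q'$ of $M'$ is $Q$ cut along $\Phi$. Its proper faces are two copies of each face of $\Phi$, together with the pieces of the proper faces of $Q$. All are acyclic, so the first claim follows from Lemma~\ref{lem:H1}. A proper $j$-face of $\Phi$ is an edge of exactly one tree $G_F$, with $\dim F=j+1$, and cutting along it adds one $(j+1)$-face. Hence
\[
h_{Q'}-h_Q=2t\,h_\Phi+(1-t)\bigl(h_\Phi-(1-t)^{n-1}\bigr)=(1+t)h_\Phi-(1-t)^n.
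\]
By Theorem~\ref{thm:betti}, $\sum_i(b_{2i}(M')-b_{2i}(M))t^i=(1+t)h_\Phi-1-t^n$. The same theorem gives $h_\Phi=\sum_ib_{2i}(Y)t^i$ if $n\geq 3$, and this is clear for $n=2$, when $Y=S^2$.
\end{proof}

\section{Face ring and equivariant cohomology}\label{sec:equiv}

In this section $M$ is any closed connected $2n$-manifold with a smooth locally standard action of $T$ such that the proper faces of $Q=M/T$ are acyclic. We follow the stratification method of Atiyah and Bott \cite{AB}, which was applied to toric varieties in \cite{BDP}. It does not need the assumption, made in \cite{AMPZ}, that the free part of the action is a trivial bundle. Results for arbitrary faces can be found in \cite{Yu,XZ,Wei}.

Denote the facets of $Q$ by $F_i$, and put $I(F)=\{i:F\subset F_i\}$. The map $E\mapsto I(E)$ is a bijection from the faces containing $F$ to the subsets of $I(F)$. The \emph{face ring} $\Z[Q]$ of \cite{St,MP} has a generator $v_F$ of degree $2\codim F$ for each face, with $v_Q=1$, and relations
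\begin{equation}\label{eq:face}
v_Fv_{F'}=v_{F\vee F'}\sum_Ev_E.
\end{equation}
Here $E$ runs over the components of $F\cap F'$, and $F\vee F'$ is the smallest face containing $F$ and $F'$. The right side is zero if $F\cap F'=\emptyset$.

A \emph{chain monomial ending at $F$} is a product $v_{E_1}\cdots v_{E_r}$ with $Q\ne E_1\supseteq\dots\supseteq E_r=F$. Chain monomials and $1$ span $\Z[Q]$. Indeed, applying \eqref{eq:face} to two incomparable factors preserves the sum of the codimensions of the factors and increases the sum of their squares, so this rewriting terminates.

Orient each circle $T_{F_i}$. This makes the normal bundle $\nu_i$ of $M_{F_i}$ a complex line bundle, and the normal bundle of $M_F$ is $\bigoplus_{i\in I(F)}\nu_i$. Let $\tau_F\in H_T^*(M)$ be the equivariant Thom class of $M_F$; it vanishes on $M\setminus M_F$. For a proper face $F$, restriction to an orbit over $F^\circ$ is a ring map
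\[
r_F\colon H_T^*(M)\to H^*(BT_F)=\Z[x_i:i\in I(F)],
\]
where $x_i$ is the equivariant Euler class of $\nu_i$. Writing $x_E=\prod_{i\in I(E)}x_i$, we have
\begin{equation}\label{eq:restr}
r_F(\tau_E)=x_E\ \text{ if }F\subset E,\qquad r_F(\tau_E)=0\ \text{ otherwise}.
\end{equation}
A monomial in the $x_i$ factors uniquely into squarefree monomials with nested supports. So $r_F$ takes the chain monomials in the $\tau_E$ that end at $F$ bijectively to the monomial basis of the ideal $(x_F)$.

Put $M_F^\circ=q^{-1}(F^\circ)$ and $M^\circ=q^{-1}(Q^\circ)$. The action on $M^\circ$ is free, so the composite $H^*(Q)\to H_T^*(M)\to H_T^*(M^\circ)=H^*(Q^\circ)$ is an isomorphism. Hence
\begin{equation}\label{eq:split}
H_T^*(M)=H^*(Q)\oplus J,\qquad J=\ker\bigl(H_T^*(M)\to H_T^*(M^\circ)\bigr).
\end{equation}

\begin{lemma}\label{lem:basis}
The chain monomials in the $\tau_E$ form a basis of $J$. An element of $J$ is zero if it is killed by every $r_F$.
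\end{lemma}

\begin{proof}
List the proper faces as $D_1,D_2,\dots$ in order of non-increasing dimension. The sets $W_s=M^\circ\cup M_{D_1}^\circ\cup\dots\cup M_{D_s}^\circ$ are open. Let $J_s$ be the kernel of $H_T^*(M)\to H_T^*(W_s)$, so that $J=J_0\supset J_1\supset\cdots$ ends at zero.

Fix $s$ and put $F=D_s$. Since $F$ is acyclic, $M_F^\circ\to F^\circ$ is a trivial principal $T/T_F$-bundle, and $H_T^*(M_F^\circ)=H^*(BT_F)$. Now $M_F^\circ$ is a closed submanifold of $W_s$ with complement $W_{s-1}$, so there is an exact Thom--Gysin sequence
\[
H^{*-2\codim F}(BT_F)\to H_T^*(W_s)\to H_T^*(W_{s-1}).
\]
The first map, followed by restriction to an orbit over $F^\circ$, is multiplication by $x_F$, which is injective. Therefore $r_F$ embeds $J_{s-1}/J_s$ in $(x_F)$. The chain monomials ending at $F$ lie in $J_{s-1}$ and map to a basis of $(x_F)$. So they form a basis of $J_{s-1}/J_s$, and both claims follow.
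\end{proof}

\begin{theorem}\label{thm:equiv}
If the action on $M$ is locally standard and the proper faces of $Q$ are acyclic, then $v_F\mapsto\tau_F$ induces an isomorphism of graded rings
\[
\Z[Q]\oplus\tilde H^*(Q)\cong H_T^*(M),
\]
where $v_F\cdot\tilde H^*(Q)=0$ for all proper faces $F$.
\end{theorem}

\begin{proof}
Substitute the $\tau$'s into \eqref{eq:face}, with $F$ and $F'$ proper. Both sides lie in $J$, and we compare them under $r_D$ using \eqref{eq:restr}. If $D\not\subset F\cap F'$, both give zero. Otherwise exactly one component $E$ contains $D$, and both give the same monomial, since $I(E)=I(F)\cup I(F')$ and $I(F\vee F')=I(F)\cap I(F')$. By Lemma~\ref{lem:basis} the relation holds.

The resulting ring map $\Z[Q]\to\Z\oplus J$ takes a spanning set to a basis, so it is an isomorphism. Finally, $J\cdot\tilde H^*(Q)$ lies in $J$ and is killed by every $r_D$, so it is zero. Now use \eqref{eq:split}.
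\end{proof}

\section{The ring structure}\label{sec:ring}

We return to the assumptions of Theorem~\ref{thm:odd}. Put $S=H^*(BT)$ and $N=H^2(BT)\cong\Z^n$. The restriction $\iota^*\colon H_T^*(M)\to H^*(M)$ induces a ring map
\[
\bar\iota^*\colon H_T^*(M)/N\cdot H_T^*(M)\to H^*(M).
\]
As in \cite[Section 6]{AMPZ}, we study it with the Serre spectral sequence of $ET\times_TM\to BT$. The Koszul relations take the place of Schenzel's formula. They also confirm the description of the kernel suggested at the end of \cite[Section 7]{AMPZ}.

\begin{theorem}\label{thm:ring}
The map $\bar\iota^*$ is injective outside degree $4$ and surjective outside degrees $2$ and $2n-1$. Its source is zero in degree $2n-1$. Its cokernel in degree $2$ is $N\otimes H^1(M)$, which is free of rank $nb$. If $n\ge3$, its kernel in degree $4$ is $\Lambda^2N\otimes H^1(M)$, which is free of rank $\binom n2b$.
\end{theorem}

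\begin{proof}
By Theorem~\ref{thm:equiv}, the odd part of $H_T^*(M)$ is $H^1(Q)$. It maps isomorphically to $H^1(M)$ by Lemma~\ref{lem:H1}. The class $\iota^*\tau_F$ is Poincar\'e dual to $\pm[M_F]$. With Theorem~\ref{thm:odd}, this proves the claims about surjectivity and about odd degrees.

In the spectral sequence, $E_2^{p,j}=H^p(BT)\otimes H^j(M)$, the differentials are $S$-linear, and $E_\infty^{0,j}$ is the image of $\iota^*$. By the surjectivity just proved, no differential leaves a row $j\ne2,2n-1$. The odd columns vanish, so only $d_2$ can leave row $2$. Since $H_T^3(M)=0$, we have $E_\infty^{2,1}=0$, and therefore
\[
d_2\colon H^2(M)\to N\otimes H^1(M)
\]
is onto. Its kernel is $C=\iota^*H_T^2(M)$. This identifies the cokernel in degree $2$.

Choose a splitting $H^2(M)=C\oplus(N\otimes H^1(M))$. The kernel of $d_2$ on row $2$ is then
\[
Z=(S\otimes C)\oplus(K\otimes H^1(M)),\qquad K=\ker(S\otimes N\to S),
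\]
where the last map is multiplication. The $S$-module $K$ is generated by the Koszul relations $u\otimes u'-u'\otimes u$ with $u,u'\in N$. These lie in column $2$ and span a copy of $\Lambda^2N$. Row $2$ of $E_\infty$ is a quotient of $Z$, and any other even row $j$ is a quotient of $S\otimes H^j(M)$. Hence, for even $j$ and $p>0$,
\begin{equation}\label{eq:gen}
E_\infty^{p,j}=N\cdot E_\infty^{p-2,j}\qquad\text{unless }(p,j)=(2,2).
\end{equation}

Let $d$ be even, and let $\F^p$ be the filtration of $H_T^d(M)$ with quotients $E_\infty^{p,d-p}$. Then $\ker\iota^*=\F^2$. By \eqref{eq:gen}, for even $p>0$ we have
\[
\F^p\subset N\cdot H_T^{d-2}(M)+\F^{p+2}\qquad\text{unless }(p,d)=(2,4).
\]
For $d\ne4$, descending induction on $p$ gives $\ker\iota^*=N\cdot H_T^{d-2}(M)$, so $\bar\iota^*$ is injective. For $d=4$ we get $\F^4\subset N\cdot H_T^2(M)$, so the kernel of $\bar\iota^*$ is $E_\infty^{2,2}/N\cdot E_\infty^{0,2}$. If $n\ge3$, then $H^3(M)=0$ and no differential enters position $(2,2)$. Thus
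\[
E_\infty^{2,2}=(N\otimes C)\oplus(\Lambda^2N\otimes H^1(M)),
\]
and the first summand is $N\cdot E_\infty^{0,2}$.
\end{proof}

\section{Dimension four}\label{sec:four}

It remains to find the kernel in degree $4$ when $n=2$. Here $Q$ is a compact orientable surface. If it has genus $g$ and $c$ boundary circles, then $b=2g+c-1$. The following calculation is the one in \cite[Section 8]{AMPZ}, without the assertion made there that $c=b+1$.

\begin{proposition}\label{prop:four}
If $n=2$, the kernel of $\bar\iota^*$ in degree $4$ is free of rank $c-1=b-2g$.
\end{proposition}

\begin{proof}
Let $\lambda_i\in H_2(BT)$ correspond to the oriented circle $T_{F_i}$, and write $\tau_i=\tau_{F_i}$. For $u\in N$ we have $u\cdot1=\sum_i\langle u,\lambda_i\rangle\tau_i$. Indeed, both sides lie in $J$ because $H^2(Q)=0$, and they agree under every $r_F$.

By Lemma~\ref{lem:basis}, $H_T^2(M)$ has basis $\{\tau_i\}$, and $H_T^4(M)$ has a basis consisting of the $\tau_i^2$ and the classes $\tau_p$ of the vertices. If the edge $F_i$ has ends $p\in F_j$ and $p'\in F_{j'}$, with $j,j'\neq i$, then
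\[
u\cdot\tau_i=\langle u,\lambda_i\rangle\tau_i^2+\langle u,\lambda_j\rangle\tau_p+\langle u,\lambda_{j'}\rangle\tau_{p'}.
\]
Let $u$ run over a basis of $N$ on which $\lambda_i$ takes the values $1$ and $0$. The first relation eliminates $\tau_i^2$. The second reads $\tau_p=\pm\tau_{p'}$, because $\{\lambda_i,\lambda_j\}$ and $\{\lambda_i,\lambda_{j'}\}$ are lattice bases. So $H_T^4(M)/N\cdot H_T^2(M)$ is a direct sum of $c$ cyclic groups, one for each boundary circle. Each is generated by some $\tau_p$, which maps to a generator of $H^4(M)\cong\Z$. Thus the quotient is $\Z^c$, and the kernel is $\Z^{c-1}$.
\end{proof}

This agrees with Ayzenberg's general description of the kernel \cite[Section 4]{Ay4}. It agrees with \cite[Proposition 7.1]{AMPZ} exactly when $Q$ is planar, which need not be the case.

\begin{example}
Take a Delzant polygon with nine sides $s_0,\dots,s_8$ in cyclic order, obtained for instance by cutting corners off a triangle. Let $G=K_{3,3}$, with vertices $i^+$ and $i^-$ for $i\in\Z/3$. Place this polygon at every vertex, and let the edge $i^+j^-$ carry the fold facet $s_{3(i+j)}$, with the index read modulo $9$. This is a template with a bipartite graph.

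Each of the six other sides meets exactly one of $s_0,s_3,s_6$. So every edge of $Q$ consists of two segments joined at one end, and all proper faces are acyclic. The boundary circles of $Q$ correspond to the cycles of $G$ that use only two of the three labels. For each pair of labels there is one such cycle, of length six. Thus $c=3$, $b=4$ and $g=1$. The kernel in degree $4$ has rank $2$, whereas $\binom22b=4$.
\end{example}

\section{A remark on non-acyclic faces}\label{sec:nonacyclic}

The covering argument also gives the vanishing statement of \cite[Theorem 10.4]{AMPZ}, together with generators in the adjacent even degrees.

\begin{proposition}
Let $M$ be an orientable toric origami manifold of dimension $2n$ such that all faces of $Q$ of codimension at least $r\ge1$ are acyclic. If $r\le k\le n-r-1$, then $H_{2k+1}(M)=0$ and $H_{2k}(M)$ is generated by face submanifolds.
\end{proposition}

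\begin{proof}
Faces of dimension at most $n-r$ are balls by (F2). By (F1), every other face is obtained from its boundary by attaching cells of dimension at least $n-r$. So Lemma~\ref{lem:conn} holds for $j\le n-r-1$. Both $k$ and $n-k-1$ lie in this range, and the proofs of Lemma~\ref{lem:cover} and Proposition~\ref{prop:key} apply unchanged.
\end{proof}

\end{document}
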